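\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Trapping at an arbitrary node of hierarchical modular scale-free networks:\\ exact mean times and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchical networks of Ravasz and Barab\'asi are a standard model of systems that are both scale free and modular. Trapping on them has been solved only for a few special trap positions, and only for mean times. In this paper we solve the problem for a single trap at any node. We obtain the mean first-passage time (MFPT) as an explicit sum over the runs of nonzero digits in the address of the trap. From this formula we prove that the main hub is the unique best trap, that the worst traps are exactly the nodes farthest from it, and that the MFPT is always of the order of the number of nodes $N$ divided by the degree of the trap. For a randomly placed trap the MFPT grows linearly with $N$, with a prefactor that we find in closed form. We then determine the limit distribution of the trapping time. It is exponential if and only if the degree of the trap is negligible compared with the largest degree. Otherwise it is given by the solution of a functional equation for a rational map of the plane. For the main hub, the first moment of this law reproduces the known MFPT to leading order, and the second gives the asymptotic variance explicitly.
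\end{abstract}

\maketitle

\section{Introduction}

Many biological and social networks combine a power-law degree distribution with an organization into nested modules. The hierarchical networks of Refs.~\cite{RaSo02,RaBa03} have both features, and their deterministic construction makes it possible to study exactly how these features act on a dynamical process. A basic process of this kind is trapping~\cite{Mo69}, in which a random walker moves until it meets an absorbing node. Its efficiency is usually measured by the mean first-passage time (MFPT) to the trap, averaged over the starting node.

Random walks on these networks have been studied by several authors. Noh and Rieger~\cite{NoRi04} found the mean passage times between a hub and its peripheral nodes. Zhang, Lin, Gao, Zhou, Guan, and Li~\cite{Zh09} obtained the exact MFPT to the main hub, which is sublinear in the number of nodes $N$. They closed by suggesting that this efficiency might be lost for a randomly chosen trap. Zhang, Yang, and Lin~\cite{ZhYaLi12} treated two symmetric sets of traps. The work closest to ours is that of Yang and Zhang~\cite{YaZh13}, who considered three more positions of a single trap: a peripheral node, a least connected neighbor of the hub, and a farthest node. They computed the time from the hub to each of these, and the MFPT in closed form for the second; for the other two they inferred its scaling heuristically. They also reported, on numerical evidence, that the general lower bound of order $N/d$ for a trap of degree $d$~\cite{TeBeVo09} is attained wherever the trap is placed.

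The situation is similar for the related graph of Barab\'asi, Ravasz, and Vicsek~\cite{BaRaVi01}, where special targets have been solved~\cite{AgBu09,AgBuMa10,Me12} and the average over targets has been estimated numerically~\cite{AgBuMa10}. Distributions of first-passage times to hubs are known on flower networks~\cite{HwLeKa13,Pe16}. Those networks can be decimated exactly, whereas the hierarchical ones cannot~\cite{Me12}.

In this paper, we treat all trap positions at once. We derive the exact MFPT to every node in every generation [Eq.~(\ref{main})]. We use it to prove the $N/d$ law [Eq.~(\ref{Nd})], to identify the best and the worst traps, and to answer the question of Ref.~\cite{Zh09} about a random trap [Eq.~(\ref{CM})]. Finally, we go beyond the mean and find the limit law of the trapping time for every trap position [Eqs.~(\ref{expo}) and~(\ref{limit})].

\section{Modular scale-free networks}

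Fix an integer $M\ge3$. The network $H_1$ is a complete graph on one hub and $M-1$ peripheral nodes. To build $H_g$, one adds $M-1$ copies to $H_{g-1}$ and joins their peripheral nodes to the original hub. These nodes and this hub become the peripheral nodes and the main hub of $H_g$.

We use the addresses of Refs.~\cite{No03,NoRi04}. A node is a word $x_g\cdots x_1$ with digits in $\{0,\dots,M-1\}$, and the main hub is $o=0^g$. Writing $w$ for any word and $y$ for nonzero digits, the links are
\begin{equation}
w\,0^n\sim w\,y_n\cdots y_1\quad(n\ge1),\qquad w\,y\sim w\,y'\quad(y\ne y').
\end{equation}
Throughout the paper we put
\begin{equation}
b=M-1,\qquad \kappa=\frac{M}{b},\qquad a=\frac{3M-2}{\kappa}.
\end{equation}
We assume $g\ge2$, and constants in $O(\cdot)$ may depend on $M$. A node ending in exactly $n\ge1$ zeros is a hub of degree $K_n=b+b^2+\dots+b^n$. A node ending in exactly $m\ge1$ nonzero digits has degree $m+b-1$. The number of nodes, the sum of the degrees $d_v$~\cite{NoRi04,Zh09}, and the mean degree are
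\begin{equation}
N=M^g,\qquad D=aN-2b^{g+1},\qquad \bar d=D/N=a-2b\kappa^{-g}.
\end{equation}

We divide $H_g$ into cells. Let $w$ be a word of length $g-m$ that is empty or ends in $0$. The corresponding \emph{cell of order $m$} consists of the nodes $w\,y_m\cdots y_{n+1}0^n$ with $0\le n\le m$, and we call $n$ the \emph{height} of the node in the cell. These nodes can be pictured as a $b$-ary tree, with a root ($n=m$), inner nodes ($0<n<m$), and $b^m$ leaves ($n=0$). The links of the cell join each leaf to its $m$ ancestors and to its $b-1$ siblings.

Every link belongs to exactly one cell, and every node except $o$ is a nonroot node of exactly one cell. The main hub is the root of one cell of each order $1,\dots,g$. An inner node of height $n$ is the root of one cell of each order $1,\dots,n-1$. The cells are therefore glued together like a tree. A cell, with everything that hangs from its inner nodes, will be called a \emph{branch}. It meets the rest of the network only at its root.

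The cells between $o$ and a node $v$ can be read from the address of $v$. Let its $i$th maximal run of nonzero digits occupy the positions $m_i,\dots,n_i+1$, so that
\begin{equation}\label{pattern}
g\ge m_1>n_1>m_2>n_2>\dots>m_\ell>n_\ell\ge0 .
\end{equation}
We call this sequence the \emph{pattern} of $v$. For example, $021003$ has the pattern $(5,3),(1,0)$. Let $c_i$ be the node obtained by keeping the first $i$ runs and setting the other digits to zero. Then $c_0=o$, $c_\ell=v$, and $c_{i-1}$ is the root of a cell of order $m_i$ in which $c_i$ has height $n_i$. The distance from $o$ to $v$ is the number of positive entries in Eq.~(\ref{pattern}). The farthest nodes are thus those with an alternating address $y_g0\,y_{g-2}0\cdots$.

\section{Formulation of the trapping problem}

At each step the walker moves to a uniformly chosen neighbor. Let $\tau_v$ be the time at which it first occupies the trap $v$, and let $T_{uv}=\mathbb E_u\tau_v$ be the mean of this time for a start at $u$. The MFPT is
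\begin{equation}
\langle T\rangle_v=\frac1N\sum_uT_{uv}.
\end{equation}
As in Ref.~\cite{YaZh13}, the average includes $T_{vv}=0$. The convention of Ref.~\cite{Zh09} is recovered on multiplying by $N/(N-1)$.

Let $\mathbf A$ be the adjacency matrix, $\mathbf Z$ the diagonal matrix of degrees, $\mathbf d$ the vector of degrees, and $\mathbf L=\mathbf Z-\mathbf A$. Let $G$ be the inverse of $\mathbf L$ with the row and column of $o$ removed, extended by zero at $o$. We define
\begin{equation}
r(v)=G(v,v),\qquad h(v)=\sum_uG(v,u)d_u=T_{vo},\qquad \phi(v)=\sum_uG(v,u).
\end{equation}
In the electrical analogy~\cite{Te91}, $r(v)$ is the resistance between $v$ and $o$, and $\phi$ is the potential when a unit current enters at every node and leaves at $o$. We have
\begin{equation}\label{Tuv}
T_{uv}=h(u)-h(v)+D\,[G(v,v)-G(u,v)].
\end{equation}
Indeed, $\mathbf Lh=\mathbf d-D\delta_o$ and $\mathbf LG(\cdot,v)=\delta_v-\delta_o$. The right-hand side therefore vanishes at $u=v$ and has Laplacian $d_u$ at every $u\neq v$, and these conditions characterize $T_{uv}$. Averaging over $u$ gives
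\begin{equation}\label{Tv}
\langle T\rangle_v=\langle T\rangle_o+D\,r(v)-h(v)-\bar d\,\phi(v).
\end{equation}

To study the distribution, we take $\epsilon>0$ and put $x=1/(1+\epsilon)$, $\mathbf L_\epsilon=\mathbf L+\epsilon\mathbf Z$, and $R=\mathbf L_\epsilon^{-1}$. The entries of $R$ are positive, and $\epsilon R\mathbf d=\mathbf 1$. By conditioning on the first step, one sees that $u\mapsto\mathbb E_ux^{\tau_v}$ is annihilated by $\mathbf L_\epsilon$ away from $v$. Hence
\begin{equation}\label{gf}
\mathbb E_ux^{\tau_v}=\frac{R(u,v)}{R(v,v)} .
\end{equation}
The main task is now to find the diagonal entries of $G$ and $R$.

\section{Closed-form solution for an arbitrary trap}

Let $P_m$ be the generating function, evaluated at $x$, of the passage time from a leaf of a cell of order $m$ to its root. Let $Q_n$ be that of the passage time from an inner node of height $n$ to the leaves of the same cell, and set $Q_0=1$. Conditioning on the first step gives the relations of Ref.~\cite{Zh09},
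\begin{align}
\frac1{P_m}&=(1+\epsilon)(m+b-1)-(b-1)-\sum_{n=1}^{m-1}Q_n,\label{P}\\
\frac{b^n}{Q_n}&=(1+\epsilon)K_n-\sum_{m=1}^{n-1}b^mP_m.\label{Q}
\end{align}
They do not involve $g$, and $P_m=Q_n=1$ at $\epsilon=0$.

We first solve a single branch, for any $\epsilon\ge0$. Let $z$ have height $n<m$ in a cell of order $m$. Let $f$ vanish at the root and satisfy $\mathbf L_\epsilon f=\delta_z$ on the rest of the branch. We seek $\rho_\epsilon(m,n)=f(z)$.

There is no source in the cells hanging from an inner node $c$. Thus $f=P_jf(c)$ on the leaves of the cell of order $j$ rooted at $c$. By Eq.~(\ref{Q}), the equation at an inner node $c$ of height $k$ reduces to
\begin{equation}\label{inner}
f(c)=Q_k\,b^{-k}\Big[\delta_{c,z}+\sum_{\text{leaves }u\text{ below }c}f(u)\Big].
\end{equation}
Let $\Pi_k$ average a function on the leaves over each group with a common ancestor of height $k$. These operators are nested orthogonal projections, with $\Pi_0=I$, and the sum over siblings is $b\Pi_1-I$. Let $\sigma_z$ be the uniform probability vector on the $b^n$ leaves below $z$, which is $\delta_z$ if $z$ is a leaf. Inserting Eq.~(\ref{inner}) into the equations at the leaves and using Eq.~(\ref{P}), we obtain
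\begin{equation}\label{leaves}
\Big[\frac1{P_m}I+b(I-\Pi_1)+\sum_{k=1}^{m-1}Q_k(I-\Pi_k)\Big]f=Q_n\sigma_z .
\end{equation}

Up to a multiple of the identity, the operator in brackets is a hierarchical Laplacian, which is diagonalized in the standard way~\cite{BeGrMo18}. Its eigenvalue on constants is $1/P_m$. On the range of $\Pi_{k-1}-\Pi_k$, $1\le k\le m$, its eigenvalue is
\begin{equation}
\Lambda_{m,k}=\frac1{P_m}+b\,\delta_{k,1}+\sum_{j=k}^{m-1}Q_j .
\end{equation}
We have $\|\Pi_k\sigma_z\|^2=b^{-\max(k,n)}$ and $f(z)=\chi_nQ_nb^{-n}+Q_n\,\sigma_z\cdot f$, where $\chi_n=1-\delta_{n,0}$. Consequently,
\begin{equation}\label{rhoe}
\rho_\epsilon(m,n)=\chi_n\frac{Q_n}{b^n}+Q_n^2\Big[\frac{P_m}{b^m}+(b-1)\sum_{k=n+1}^m\frac{b^{-k}}{\Lambda_{m,k}}\Big].
\end{equation}
At $\epsilon=0$ this is the resistance between $z$ and the root,
\begin{equation}\label{rho}
\rho(m,n)=\frac{\chi_n}{b^n}+\frac1{b^m}+(b-1)\sum_{k=n+1}^m\frac{b^{-k}}{m-k+1+b\,\delta_{k,1}} .
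\end{equation}

Next we join the branches along $c_0,\dots,c_\ell$. Take $z=c_i$. On the branch rooted at $c_{i-1}$ that contains $c_i$, the function $R(\cdot,c_i)-f$ has no source. Its value at $c_i$ is therefore $P_{m_i}Q_{n_i}$ times its value $R(c_{i-1},c_i)$ at the root. By symmetry of $R$ and Eq.~(\ref{gf}), the latter is $P_{m_i}Q_{n_i}R(c_{i-1},c_{i-1})$. Thus
\begin{equation}\label{chain}
R(c_i,c_i)=\rho_\epsilon(m_i,n_i)+(P_{m_i}Q_{n_i})^2R(c_{i-1},c_{i-1}).
\end{equation}
The starting value follows from the equation for $R(\cdot,o)$ at $o$, together with Eq.~(\ref{Q}):
\begin{equation}\label{Roo}
\frac1{R(o,o)}=(1+\epsilon)K_g-\sum_{m=1}^gb^mP_m=b^{g+1}\Big(\frac1{Q_{g+1}}-1-\epsilon\Big).
\end{equation}
At $\epsilon=0$ the cells are resistors in series, so that
\begin{equation}\label{r}
r(v)=\sum_{i=1}^\ell\rho(m_i,n_i).
\end{equation}

It remains to find $h$ and $\phi$. Let $p_m$ and $q_n$ be the means of the times generated by $P_m$ and $Q_n$. Differentiating Eqs.~(\ref{P}) and~(\ref{Q}) gives $p_1=b$, $q_1=1$, and
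\begin{equation}\label{pqrec}
p_{m+1}=p_m+q_m+1,\qquad q_{m+1}=1+(p_m+q_m)/b .
\end{equation}
The solution is~\cite{NoRi04,Zh09}
\begin{equation}\label{pq}
p_m=a\kappa^{m-1}-2b+1,\qquad q_m=a\kappa^{m-1}/b-1\qquad(m\ge2).
\end{equation}
A walker going from $v$ to $o$ must pass through $c_{\ell-1},\dots,c_0$ in turn, so $h(v)=\sum_i(p_{m_i}+q_{n_i})$ with $q_0=0$.

By symmetry, $\phi$ is the same on all leaves of a cell. A branch of order $m$ has $bM^{m-1}$ nonroot nodes, whose current reaches the root through $b^m$ links. An inner node of height $n$ collects the current of $M^{n-1}$ nodes, itself included, and passes it to the leaves through $b^n$ links. Hence $\phi(v)=\sum_i(\kappa^{m_i-1}+\chi_{n_i}\kappa^{n_i-1}/b)$.

We now put
\begin{equation}
\alpha_m=p_m+\bar d\,\kappa^{m-1},\qquad \beta_n=q_n+\bar d\,\kappa^{n-1}/b\quad(n\ge1),\qquad\beta_0=0 .
\end{equation}
Substitution into Eq.~(\ref{Tv}) yields \emph{the exact MFPT for every trap $v$ of $H_g$:}
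\begin{equation}\label{main}
\boxed{\;\langle T\rangle_v=\langle T\rangle_o+\sum_{i=1}^{\ell}J(m_i,n_i),\qquad J(m,n)=D\,\rho(m,n)-\alpha_m-\beta_n .\;}
\end{equation}
Here $\rho$ is given by Eq.~(\ref{rho}). The term $\langle T\rangle_o$, which is the case of the empty pattern, is the result of Ref.~\cite{Zh09}. In our normalization it reads
\begin{equation}\label{hub}
\langle T\rangle_o=2a\kappa^{g-2}-\frac{2g}{\kappa^2}-\frac{b(5M^2-10M+4)}{M^2}.
\end{equation}
Since $h$ and $\phi$ are $O(\kappa^g)$, we also have, uniformly in $v$,
\begin{equation}\label{lead}
\langle T\rangle_v=D\,r(v)+O(\kappa^g).
\end{equation}

These formulas can be compared with the known cases. For the pattern $(1,0)$, Eq.~(\ref{main}) reduces to Eq.~(46) of Ref.~\cite{YaZh13}. For the pattern $(g,0)$, Eq.~(\ref{Tuv}) gives $T_{ov}=D\rho(g,0)-p_g$, which is Eq.~(35) there. As a small example, take $M=3$ and $g=2$. Then $N\langle T\rangle_v$ equals $30$, $142$, $405/4$, and $167$ for $v=00$, $01$, $11$, and $10$, as one also finds by solving the first-step equations by hand.

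\section{Best, worst, and random trap positions}

We begin with some inequalities. For $1\le m\le g$ we have $p_m<\bar d\kappa^{m-1}$. For $m=1$ this holds because $b$ is the smallest degree and $K_g>b$. For $m\ge2$ the difference is $2b-1-2b\kappa^{m-1-g}\ge2b/M-1>0$. Therefore
\begin{equation}\label{alpha}
\alpha_m<2\bar d\,\kappa^{m-1}\qquad(1\le m\le g).
\end{equation}
For $m\ge1$, the pair $(\alpha_m,\beta_m)$ obeys the same recursion~(\ref{pqrec}) as $(p_m,q_m)$. Also $\alpha_m\le b\beta_m$, because $p_m\le bq_m$. It follows that $\alpha_m$ is increasing and that
\begin{equation}\label{beta}
\beta_n<\alpha_m\quad(n<m),\qquad \beta_{m+1}\le1+2\beta_m\quad(m\ge1).
\end{equation}
Finally, the identity $b^{-m}+(b-1)\sum_{k=n+1}^mb^{-k}=b^{-n}$ and Eq.~(\ref{rho}) give
\begin{equation}\label{rhomax}
\rho(m,n)\le\rho(n+1,n)=\begin{cases}2b^{-n},&n\ge1,\\ 2/M,&n=0.\end{cases}
\end{equation}

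For $m\ge2$, keeping only the term $k=m$ of the sum in Eq.~(\ref{rho}) shows that $\rho(m,n)\ge(1+\chi_n)b^{1-m}$. Moreover, $Db^{1-m}\ge3\bar d\kappa^{m-1}$. For $m=1$ we have $D\rho(1,0)\ge6\bar d$. In both cases Eqs.~(\ref{alpha}) and~(\ref{beta}) give $\alpha_m+\beta_n<\frac23D\rho(m,n)$. Hence, for $v\ne o$,
\begin{equation}\label{sandwich}
\tfrac13D\,r(v)<\langle T\rangle_v-\langle T\rangle_o<D\,r(v).
\end{equation}
In particular, \emph{the main hub is the unique best trap for all $M\ge3$ and $g\ge2$.}

We next compare $r(v)$ with the degree. Shorting all other nodes together shows that $r(v)\ge1/d_v$ for $v\neq o$. If $v$ is an inner node of height $n$, Eq.~(\ref{rhomax}) gives $r(v)\le4b^{-n}\le8/d_v$. If $v$ is a leaf of a cell of order $m$, the inequality $1/(m-k+1)\le k/m$ gives $\rho(m,0)\le3/m$. The earlier runs add at most $4b^{-m-1}\le1/m$, and $d_v\le bm$. So $r(v)\le4b/d_v$ in all cases. Since $\langle T\rangle_o$ is of order $N/K_g$, and $K_g$ is the largest degree, Eq.~(\ref{sandwich}) proves that
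\begin{equation}\label{Nd}
C_-\frac N{d_v}\le\langle T\rangle_v\le C_+\frac N{d_v}\qquad\text{for every node }v,
\end{equation}
with positive constants $C_\pm$ that depend only on $M$. This is the law observed in Ref.~\cite{YaZh13}. By placing the trap at hubs whose height is a fixed fraction of $g$, one obtains every exponent between the value $1-\ln b/\ln M$ of Ref.~\cite{Zh09} and $1$.

To find the worst trap, consider the sums for alternating patterns,
\begin{equation}
S_m=J(m,m-1)+S_{m-2},\qquad S_0=S_{-1}=0 .
\end{equation}
By Eq.~(\ref{rhomax}), the resistances in $S_m$ add up to $2b(1-b^{-m})/(b^2-1)$ for either parity of $m$. Therefore
\begin{equation}\label{dS}
S_m-S_{m-1}=2\bar d\,M^{g-m}\kappa^{m-1}-\Delta_m,
\end{equation}
where $\Delta_1=\alpha_1$ and $\Delta_{m+1}=\alpha_{m+1}+\beta_m-\Delta_m$. We claim that $\beta_m\le\Delta_m\le\alpha_m$. This is clear for $m=1$. If it holds for $m$, then $\Delta_{m+1}\le\alpha_{m+1}$, and
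\[
\Delta_{m+1}\ge\alpha_{m+1}-\alpha_m+\beta_m=1+2\beta_m\ge\beta_{m+1}.
\]
Equations~(\ref{alpha}) and~(\ref{dS}) now give $S_0<S_1<\dots<S_g$.

We show by induction on $m$ that, among patterns with no entry above $m$, the sum in Eq.~(\ref{main}) is at most $S_m$, with equality only for the pattern that defines $S_m$. Equation~(\ref{rhomax}) and the growth of $\alpha_m$ give $J(m_1,n_1)\le J(n_1+1,n_1)$. A pattern beginning with $(m_1,n_1)$ thus has sum at most $J(n_1+1,n_1)+S_{n_1-1}=S_{n_1+1}\le S_m$. Equality forces $m_1=n_1+1=m$ and an optimal remainder, which completes the induction. Hence \emph{for all $M\ge3$ and $g\ge2$, the worst traps are exactly the nodes farthest from the main hub.} Their MFPT is
\begin{equation}
\max_v\langle T\rangle_v=\langle T\rangle_o+S_g=\frac{2(3M-2)(M-1)^2}{M^2(M-2)}\,N+O(b^g).
\end{equation}

We turn to a uniformly chosen trap and to the average $\overline T=N^{-1}\sum_v\langle T\rangle_v$. The digits of the trap are then independent, and the pair $(m,n)$ occurs in its pattern with probability $\omega(m,n)=\kappa^{n-m}M^{\delta_{m,g}-1-\chi_n}$. In Eq.~(\ref{Tv}) the average of $h$ cancels $\langle T\rangle_o$, leaving the exact expression
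\begin{equation}\label{Tbar}
\overline T=\sum_{0\le n<m\le g}\omega(m,n)\Big[D\rho(m,n)-\bar d\,\big(\kappa^{m-1}+\chi_n\kappa^{n-1}/b\big)\Big].
\end{equation}
The subtracted terms sum to the average of $\bar d\phi$, which is $O(\kappa^g)$. Since $\rho(m,n)\le2b^{-n}$ and $\kappa<b$, we have $\sum\omega\rho=\bar r+O(\kappa^{-g})$, where
\begin{equation}
\bar r=\sum_{j\ge1}\kappa^{-j}\Big[\frac{\rho(j,0)}M+\frac1{M^2}\sum_{n\ge1}\rho(n+j,n)\Big].
\end{equation}
To sum this series, put $\gamma_j=b^{-j}+(b-1)\sum_{i=1}^jb^{-i}/(j-i+1)$. Then
\[
\rho(n+j,n)=b^{-n}(1+\gamma_j)\quad(n\ge1),\qquad \rho(j,0)=\gamma_j-\frac{b-1}b\Big(\frac1j-\frac1{j+b}\Big).
\]
The sum in $\gamma_j$ is a convolution, and $\sum_{j\ge1}\kappa^{-j}/j=\ln M$. Hence
\[
\Theta=\sum_{j\ge1}\kappa^{-j}\gamma_j=\frac{1+(b-1)\kappa\ln M}b,\qquad
\Xi=\sum_{j\ge1}\frac{\kappa^{-j}}{j+b}=\kappa^b\Big(\ln M-\sum_{j=1}^b\frac{\kappa^{-j}}j\Big),
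\]
and
\begin{equation}\label{rbar}
\bar r=\frac{b+\Theta}{M^2(b-1)}+\frac\Theta M-\frac{b-1}{Mb}(\ln M-\Xi).
\end{equation}
Multiplying by $D$ and simplifying, we arrive at \emph{the MFPT for a random trap:}
\begin{equation}\label{CM}
\boxed{\;\overline T=C_MN+O(b^g),\qquad C_M=\frac{3M-2}{M^2}\Big[\frac{2(M-1)^2}{M(M-2)}+\ln M+(M-2)\,\Xi\Big].\;}
\end{equation}
For example, $C_3=\frac{14}{27}+\frac{91}{36}\ln3\approx3.30$. The sublinear growth is thus lost for a random trap, as suggested in Ref.~\cite{Zh09}. Nevertheless, linear growth of this average is the slowest possible on any network~\cite{TeBeVo09,AgBuMa10}.

The same calculation covers the graph of Ref.~\cite{BaRaVi01}, which is $H_g$ for $M=3$ without the links between siblings. For that graph, Ref.~\cite{AgBuMa10} bounded $\overline T$ between the orders $N$ and $N\ln N$, and found numerically that $\overline T\approx3N$. Removing these links deletes the term $b(I-\Pi_1)$ from Eq.~(\ref{leaves}), and hence the last term from Eq.~(\ref{rbar}). It leaves $\phi$ unchanged, and the mean degree now tends to $4$. Therefore $\overline T/N\to(16+12\ln3)/9\approx3.24$ on that graph.

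\section{Limit distribution of the trapping time}

Let $\Phi_v(\epsilon)=N^{-1}\sum_u\mathbb E_ux^{\tau_v}$ be the generating function for a uniformly chosen start. By Eq.~(\ref{gf}), it equals $(R\mathbf 1)(v)/[NR(v,v)]$. We first show that the numerator hardly depends on $v$.

Put $\eta=\phi-h/\bar d$. By Eq.~(\ref{pq}), each run of the address contributes $O(1)$ to $\eta$, so $\eta=O(g)$. The equation $\mathbf L\eta=\mathbf 1-\mathbf d/\bar d$ holds away from $o$ by definition. It also holds at $o$, because both sides sum to zero. Applying $R$ gives
\[
R\mathbf 1=\frac{\mathbf 1}{\epsilon\bar d}+\eta-\epsilon R\mathbf Z\eta .
\]
Since $\epsilon R\mathbf Z$ is a stochastic matrix, the last two terms are $O(g)$. Thus, uniformly in $v$ and $\epsilon$,
\begin{equation}\label{Phi}
\Phi_v(\epsilon)=\frac{1+O(g\epsilon)}{\epsilon D\,R(v,v)} .
\end{equation}
Below we always have $g\epsilon\to0$. Because $x=e^{-\epsilon[1+o(1)]}$, continuous limits of $\Phi_v$ are also limits of Laplace transforms, and the continuity theorem gives convergence in distribution.

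Consider first a sequence of traps $v\in H_g$ with $d_v/K_g\to0$. By Eq.~(\ref{Nd}), $\langle T\rangle_v/\kappa^g\to\infty$. Fix $s>0$ and set $\epsilon=s/\langle T\rangle_v$, so that $\epsilon\kappa^g\to0$. The inequality $x^t\ge1-\epsilon t$ then has three consequences.
\begin{enumerate}
\item $P_m$ and $Q_m$ tend to $1$ uniformly in $m\le g$. All terms of Eq.~(\ref{rhoe}) and of $\Lambda_{m,k}$ are nonnegative, so $\rho_\epsilon/\rho\to1$ uniformly.
\item $\prod_iP_{m_i}Q_{n_i}\ge1-\epsilon h(v)\to1$.
\item $1/[\epsilon DR(o,o)]=\sum_u(d_u/D)\,\mathbb E_ux^{\tau_o}\to1$.
\end{enumerate}
Equations~(\ref{chain}) and~(\ref{lead}) now give $\epsilon DR(v,v)=[1+\epsilon Dr(v)][1+o(1)]\to1+s$. Therefore
\begin{equation}\label{expo}
\Pr\big(\tau_v>t\,\langle T\rangle_v\big)\to e^{-t}\qquad\text{whenever }d_v/K_g\to0 .
\end{equation}
The mechanism is the familiar one for hitting times that are long compared with the relaxation time~\cite{AlBr92}.

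For the largest hubs there is no such separation of time scales, and the nonlinearity of Eqs.~(\ref{P}) and~(\ref{Q}) survives in the limit. Put $W_m=(1/P_m-1,\,1/Q_m-1)$ and $\psi(t)=t/(1+t)$. Subtracting consecutive equations gives $W_1=(b\epsilon,\epsilon)$ and
\begin{equation}\label{map}
W_{m+1}=\Psi(W_m)+(\epsilon,\epsilon),\qquad \Psi(U,V)=\Big(U+\psi(V),\ \frac{V+\psi(U)}b\Big).
\end{equation}
We take the limit by means of a Poincar\'e function, a device used in one variable for crossing times of the Sierpinski gasket~\cite{BaPe88}.

The map $\Psi$ preserves the quadrant $U,V\ge0$ and is increasing there. It has Lipschitz constant $1+1/b=\kappa$ in the norm $|U|+|V|$. With $\mathbf e=(1,1/b)$, we also have $\|\Psi(t\mathbf e)-\kappa t\mathbf e\|\le t^2$ for $t\ge0$. The terms with indices $j$ and $j+1$ in
\begin{equation}\label{W}
W(s)=\big(U(s),V(s)\big)=\lim_{j\to\infty}\Psi^j(s\kappa^{-j}\mathbf e)
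\end{equation}
therefore differ by at most $s^2\kappa^{-j-2}$. So the limit exists for all $s\ge0$, is continuous and nondecreasing, and satisfies $W(s)=s\mathbf e+O(s^2)$. In particular, $V(s)>0$ for $s>0$. By construction,
\begin{equation}\label{FE}
U(\kappa s)=U(s)+\frac{V(s)}{1+V(s)},\qquad bV(\kappa s)=V(s)+\frac{U(s)}{1+U(s)} .
\end{equation}

Now set $\epsilon=s/(a\kappa^g)$. Fix $j\ge0$, and write $m=g+1-j$ and $t=s\kappa^{-j}=a\kappa^{m-1}\epsilon$. For fixed $k\ge2$ we have $W_k=\epsilon(p_k,q_k)+O_k(\epsilon^2)$. By Eq.~(\ref{pq}), this lies within $2b\epsilon+O_k(\epsilon^2)$ of $t\kappa^{k-m}\mathbf e$. Iterating Eq.~(\ref{map}) and using $\sum_{i=0}^{m-k-1}\kappa^i\le b\kappa^{m-k}$, we find
\[
\big\|W_m-\Psi^{m-k}(t\kappa^{k-m}\mathbf e)\big\|\le\kappa^{m-k}\big[4b\epsilon+O_k(\epsilon^2)\big].
\]
As $g\to\infty$, the right-hand side tends to $4bt\kappa^{1-k}/a$. Since $k$ is arbitrary, $W_{g+1-j}\to W(s\kappa^{-j})$. In particular,
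\begin{equation}
P_{g-j}\to\hat P_j=\frac1{1+U(s\kappa^{-j-1})},\qquad Q_{g-j}\to\hat Q_j=\frac1{1+V(s\kappa^{-j-1})}.
\end{equation}

Let the address of the trap be a fixed word followed by zeros. Its pattern is $m_i=g-\mu_i$, $n_i=g-\nu_i$, with fixed $\mu_i$ and $\nu_i$. By Eqs.~(\ref{rhoe}), (\ref{chain}), and~(\ref{Roo}), $b^gR(c_i,c_i)$ converges to a limit $\Gamma_i(s)$, where $\Gamma_0=1/[bV(s)]$ and
\begin{equation}\label{Gamma}
\Gamma_i=b^{\nu_i}\hat Q_{\nu_i}+\hat Q_{\nu_i}^2\Bigg[b^{\mu_i}\hat P_{\mu_i}+\sum_{k=\mu_i}^{\nu_i-1}\frac{(b-1)\,b^k}{1/\hat P_{\mu_i}+\sum_{j=\mu_i+1}^k\hat Q_j}+\hat P_{\mu_i}^2\Gamma_{i-1}\Bigg].
\end{equation}
Since $\epsilon D/b^g\to s$, Eq.~(\ref{Phi}) yields \emph{the limit laws at the largest hubs:}
\begin{equation}\label{limit}
\boxed{\;\lim_{g\to\infty}\mathbb E\exp\Big(-\frac{s\,\tau_v}{a\kappa^g}\Big)=\frac1{s\,\Gamma_\ell(s)},\qquad\text{which equals }\frac{bV(s)}s\text{ for }v=o.\;}
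\end{equation}
The right-hand side tends to $1$ as $s\to0$, so it is the transform of a probability law.

None of these laws is exponential. To see this, let $s\to\infty$. By the first of Eqs.~(\ref{FE}), $\psi(V(1))\le U(\kappa s)-U(s)\le1$ for $s\ge1$. Thus $U(s)\to\infty$ and $U(s)=O(\ln s)$. Iterating the second equation gives
\[
V(s)=\sum_{j\ge1}b^{-j}\psi\big(U(s\kappa^{-j})\big)\le\frac{\psi(U(s))}{b-1}.
\]
So $V(s)$ tends to $1/(b-1)$, but stays below it by at least a constant times $1/\ln s$. In Eq.~(\ref{Gamma}) the bracket is positive and tends to zero. It follows that $\Gamma_\ell(\infty)$ is finite and that, for some $C>0$ and all large $s$,
\[
\Gamma_\ell(s)-\Gamma_\ell(\infty)\ge\frac{C}{\ln s}.
\]
An exponential law would instead require $\Gamma_\ell(s)-\Gamma_\ell(\infty)=1/s$.

These cases exhaust all possibilities. If $d_v/K_g$ does not tend to zero, then along a subsequence the trap is a hub whose height is within a bounded distance of $g$. Along a further subsequence its address is a fixed word followed by zeros, and $\langle T\rangle_v/\kappa^g$ has a finite positive limit by Eq.~(\ref{Nd}). We conclude that \emph{$\tau_v/\langle T\rangle_v$ converges to an exponential law if and only if $d_v/K_g\to0$, and every other subsequential limit is a rescaling of one of the laws~(\ref{limit}).}

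Finally, we extract the moments. For the traps in Eq.~(\ref{limit}), Eq.~(\ref{Tuv}) gives $\max_uT_{uv}=O(\kappa^g)$. By Markov's inequality and the Markov property, $\tau_v/\kappa^g$ then has an exponentially bounded tail, uniformly in $g$. Hence all its moments converge. The case $v=o$ shows that $V$ has a Taylor series at $0$, and by Eq.~(\ref{FE}) so does $U$. Write
\[
U=s-A_2s^2+A_3s^3-\cdots,\qquad bV=s-B_2s^2+B_3s^3-\cdots,
\]
so that $\mathbb E\tau_o^k/(a\kappa^g)^k\to k!\,B_{k+1}$. Comparing coefficients in Eq.~(\ref{FE}) gives
\begin{align*}
(\kappa+1)A_2&=B_2+1/b, & (\kappa^2-1/b)B_2&=A_2+1,\\
(\kappa^2+\kappa+1)A_3&=B_3+2B_2/b+1/b^2, & (\kappa^3-1/b)B_3&=A_3+2A_2+1 .
\end{align*}
With $1/b=\kappa-1$, we find $B_2=2/\kappa^2$ and $B_3=(4\kappa^3-3\kappa^2+4\kappa+4)/[\kappa^5(\kappa+1)]$. The first value gives $\langle T\rangle_o\simeq2a\kappa^{g-2}$, in agreement with Eq.~(\ref{hub}). The second gives
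\begin{equation}
\lim_{g\to\infty}\frac{\mathrm{Var}\,\tau_o}{\langle T\rangle_o^2}=\frac{2B_3}{B_2^2}-1=\frac{4\kappa^3-5\kappa^2+2\kappa+4}{2\kappa(\kappa+1)} .
\end{equation}
This ratio is $37/30$ for $M=3$ and tends to $5/4$ as $M\to\infty$, whereas an exponential law would give $1$.

\section{Conclusions}

We have solved the single-trap problem on the hierarchical modular scale-free networks for every position of the trap. Although these networks cannot be decimated, they split at their hubs into cells, and each cell reduces to a hierarchical Laplacian on its leaves. This gives the MFPT as an explicit function of the address of the trap. The MFPT is always of order $N/d_v$. It is smallest at the main hub, largest at the farthest nodes, and asymptotic to $C_MN$ on average over the traps. The mean determines the limit distribution for all traps except the hubs whose degree is comparable with the largest one. At those hubs, where trapping is fastest, the kinetics cannot be described by a single rate, and the law follows from the functional equation~(\ref{FE}). We have not treated general sets of traps or the weighted networks of Ref.~\cite{YaZh13}, for which the same division into cells is available.

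\begin{thebibliography}{99}

\bibitem{RaSo02} E. Ravasz, A. L. Somera, D. A. Mongru, Z. N. Oltvai, and A.-L. Barab\'asi, Science \textbf{297}, 1551 (2002).

\bibitem{RaBa03} E. Ravasz and A.-L. Barab\'asi, Phys. Rev. E \textbf{67}, 026112 (2003).

\bibitem{Mo69} E. W. Montroll, J. Math. Phys. \textbf{10}, 753 (1969).

\bibitem{NoRi04} J. D. Noh and H. Rieger, Phys. Rev. E \textbf{69}, 036111 (2004); arXiv:cond-mat/0310344.

\bibitem{Zh09} Z. Zhang, Y. Lin, S. Gao, S. Zhou, J. Guan, and M. Li, Phys. Rev. E \textbf{80}, 051120 (2009); arXiv:0908.4206.

\bibitem{ZhYaLi12} Z. Zhang, Y. Yang, and Y. Lin, Phys. Rev. E \textbf{85}, 011106 (2012); arXiv:1201.0212.

\bibitem{YaZh13} Y. Yang and Z. Zhang, J. Chem. Phys. \textbf{139}, 234106 (2013); arXiv:1311.6956. Equation numbers refer to the arXiv version.

\bibitem{TeBeVo09} V. Tejedor, O. B\'enichou, and R. Voituriez, Phys. Rev. E \textbf{80}, 065104(R) (2009).

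\bibitem{BaRaVi01} A.-L. Barab\'asi, E. Ravasz, and T. Vicsek, Physica A \textbf{299}, 559 (2001).

\bibitem{AgBu09} E. Agliari and R. Burioni, Phys. Rev. E \textbf{80}, 031125 (2009).

\bibitem{AgBuMa10} E. Agliari, R. Burioni, and A. Manzotti, Phys. Rev. E \textbf{82}, 011118 (2010); arXiv:1003.3359.

\bibitem{Me12} B. Meyer, E. Agliari, O. B\'enichou, and R. Voituriez, Phys. Rev. E \textbf{85}, 026113 (2012); arXiv:1202.4903.

\bibitem{HwLeKa13} S. Hwang, D.-S. Lee, and B. Kahng, \emph{Origin of the hub spectral dimension in scale-free networks}, arXiv:1409.3366.

\bibitem{Pe16} J. Peng, \emph{Scaling properties of first-passage quantities on the fractal and transfractal scale free networks}, arXiv:1610.08086.

\bibitem{No03} J. D. Noh, Phys. Rev. E \textbf{67}, 045103(R) (2003).

\bibitem{Te91} P. Tetali, J. Theor. Probab. \textbf{4}, 101 (1991).

\bibitem{BeGrMo18} A. Bendikov, A. Grigor'yan, and S. Molchanov, \emph{On the spectrum of the hierarchical Schr\"odinger operator}, arXiv:1811.05210.

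\bibitem{AlBr92} D. J. Aldous and M. Brown, in \emph{Stochastic Inequalities}, IMS Lecture Notes--Monograph Series Vol.~22 (1992), p.~1.

\bibitem{BaPe88} M. T. Barlow and E. A. Perkins, Probab. Theory Relat. Fields \textbf{79}, 543 (1988).

\end{thebibliography}

\end{document}
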